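\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\mathcal{LD}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\wt}{wt}

\title{Confluent Reduction Rules for Webs of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every simple Lie algebra, of any rank, has a single finite system
of reduction rules which is terminal and confluent in every oriented surface
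with boundary, and which computes the skein module of that surface. The rules
act on isotopy classes of graphs and use finitely many auxiliary labels.
We prove that rules involving webs only cannot do the same in the torus, unless
the Lie algebra is $\mathfrak{sl}_2$. As an application, we disprove a
conjecture of Sikora and Westbury for classical link diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following problem arises in the representation theory of quantum groups and
in skein theory. Let $\g$ be a complex simple Lie algebra. A {\em web} in an
oriented surface $F$ is a graph whose edges are labeled by fundamental
representations of $U_v(\g)$ and whose vertices are labeled by invariant tensors
from a fixed finite list. Linear combinations of webs, modulo the relations
holding in disks, form the {\em skein module} of $F$.
\begin{enumerate}
\item Is the skein module computed by a finite, terminal and confluent set of
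reduction rules, acting on some set of graphs which contains the webs?
Can the rules be independent of $F$?
\item Can all graphs involved be webs themselves?
\end{enumerate}
Graphs are taken up to isotopy. The rules therefore cannot refer to a base
point, a height function or a triangulation.

Sikora and Westbury \cite{SW} treated these questions in rank at most $2$,
starting from Kuperberg's spiders \cite{Ku}. In higher rank there are web bases
for the disk which depend on a base point or a height function,
\cite{We1,Fo,El}. For $\mathfrak{sl}_4$ there is a rotation invariant basis,
whose elements are classes of graphs under reversible moves, \cite{GPPSS}; see
also \cite{Hag}. Bases of Kuperberg's kind in general rank are listed as an
open problem in \cite{BER}. Our results are as follows.

\noindent{\bf (Surfaces with boundary)}
The answer to (1) is positive for every $\g$. One finite set of rules, taking
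place in disks and annuli, works for all oriented surfaces with non-empty
boundary and all boundary conditions (Theorem \ref{main}).
The proof has two parts. In Sections \ref{s_spin}--\ref{s_prime} we construct a
basis of the skein module consisting of disjoint unions of ``prime'' elements,
each of which fills a subsurface (Theorem \ref{prime_basis}). It plays the role
of the basis of simple multicurves for $\mathfrak{sl}_2$. A union of prime
elements can fail to belong to this basis for three local reasons only. In
Section \ref{s_rules} we turn the resulting infinite reduction system into a
finite one, by letting parts of the graph act as Turing machines.
The set of rules is large, and its irreducible graphs are not webs.

\noindent{\bf (The torus)}
The answer to (2) for the closed torus is negative for every $\g$ of rank at
least $2$, whatever generators are used (Theorem \ref{torus}). Hence a finite
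system involving webs only, and valid in every surface, exists precisely for
$\mathfrak{sl}_2$. In particular, the rank two statements of \cite{SW} do not
hold for the torus. We do not settle (1) for closed surfaces.

\noindent{\bf (Links)}
Question (1) is modeled on \cite[Question 9.1]{SW}, which asks the same for link
diagrams modulo Reidemeister moves. It is conjectured there that no such rules
exist. We show that they do exist for classical links (Theorem \ref{links}).

Our main tool is Lusztig's theory of based modules \cite{Lu}, whose rotation
property was related to webs and crystals in \cite{We2}. Gluing canonical bases
of polygons into bases for surfaces appears, at $v=1$, in \cite{GS}.
The weight-valued distances of Section \ref{s_walls} are crystal versions of
those in \cite{FKK,Le}. The passage from a four point inequality to a system of
curves is familiar from \cite{BD,BIPP}. Simulating Turing machines by rewriting
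systems is classical as well, cf. \cite{Ba}.

\section{Graphs and webs}

\subsection{Reduction rules}

Surfaces are compact and oriented, and embeddings preserve orientation.
As in \cite{SW}, a graph in a surface has labeled edges and labeled circles, and
it is considered up to isotopy fixing the boundary. We also allow {\em marked}
vertices of any valency, a mark being a coloring of the adjacent half-edges.
(A marked vertex can always be traded for a small cycle with new edge labels.)

A {\em reduction rule} $T_0\to\sum r_iT_i$ over a ring $R$ takes place in a
connected surface $M$. It applies to $\Gamma\subset F$ along every embedding
$M\hookrightarrow F$ with $\Gamma\cap M=T_0$, and it gives
$\Gamma\to\sum r_i\Gamma_i$. We call the $\Gamma_i$ {\em successors} of $\Gamma$.
If a set of graphs $\G$ is closed under successors, then a set of rules $\cS$
acts on the free module $R\G$, one graph at a time. The differences
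$\Gamma-\sum r_i\Gamma_i$ span a submodule $\R(\cS)$. The rules are
{\em terminal} if every sequence of reductions in $R\G$ is finite. They are
{\em confluent} if any two elements congruent modulo $\R(\cS)$ have a common
descendant.

\begin{lemma}\label{criterion}
Suppose that $\G$ has no infinite sequence of successors. Let $val:R\G\to E$ be
a linear map which is preserved by reductions and sends the irreducible graphs
bijectively to a basis of $E$. Then $\cS$ is terminal and confluent, and $val$
induces an isomorphism $R\G/\R(\cS)\to E$.
\end{lemma}

\begin{proof}
A reduction lowers the support of a linear combination in the multiset order,
which is well founded, \cite{DM}. Hence each $x$ reduces to a combination of
irreducible graphs. That combination is determined by $val(x)$.
\end{proof}

\subsection{Invariant tensors}

Let $K=\Q(v)$ and $A=\Z[v^{\pm1}]$. Let $A_0,A_\infty\subset K$ be the local rings
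at $0$ and $\infty$. Let $U=U_v(\g)$, with divided power form $U_A$, and let
$V_\lambda$ be the simple module of highest weight $\lambda$. Put
$\lambda^*=-w_0\lambda$ and $h(\lambda)=\la\lambda,2\rho^\vee\ra$. We write
$\lambda\preceq\mu$ if $\mu-\lambda$ is dominant. As in \cite{Ku}, we use the
pivotal structure in which a circle labeled $V_\lambda$ has the value
$(-1)^{h(\lambda)}\dim_vV_\lambda$.

Let $\cB(\lambda)$ be the crystal of $V_\lambda$ and $u_\lambda$ its highest
element. Lowest elements are denoted by $u^-$, and
$\ve(b)=\sum_i\ve_i(b)\omega_i$. We order tensor factors so that Kashiwara's rule
\cite{Kas} holds: $f_i$ acts on the first factor of $a\otimes b$ iff
$\varphi_i(a)>\ve_i(b)$. Thus initial segments of highest elements are highest,
and $u_\lambda\otimes b$ is highest iff $\ve(b)\preceq\lambda$. Furthermore,
\begin{equation}\label{eps}
\ve_i(b_1\otimes\dots\otimes b_n)=\max_j\big(\ve_i(b_j)-
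\la\wt(b_1\otimes\dots\otimes b_{j-1}),\alpha_i^\vee\ra\big).
\end{equation}
The operator $e_i$ acts on the first factor attaining this maximum, and further
applications of $e_i$ act on the same or on earlier factors.

For a word $X=(\lambda_1,\dots,\lambda_n)$, let $V_X$ and $\cB(X)$ be the tensor
products. Let $\Lambda(X)\subset\cB(X)$ be the set of highest elements of weight
$0$. We use two results of Lusztig.

\begin{itemize}
\item[(L1)] \cite[Ch. 27]{Lu} The module $V_X$ has a bar involution, compatible
with tensor products of module maps. Its $A$-form, the tensor product of Weyl
modules, is filtered by Weyl modules. This form has a bar invariant canonical
basis which lifts the crystal basis $\cB(X)$ at $v=\infty$. The coordinate
functionals $\la\beta\ra$, $\beta\in\Lambda(X)$, form a basis of
$\mathrm{Hom}_U(V_X,K)$.
\item[(L2)] \cite[28.2]{Lu} Rotation of invariant tensors sends this basis to
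the corresponding basis for the rotated word.
\end{itemize}

Note that $\la\beta\ra$ is the only integral, bar invariant functional which
reduces at $\infty$ to the indicator function of $\beta$. We call
$\beta\in\Lambda(X)$ a {\em polygon} with sides $\lambda_1,\dots,\lambda_n$.
By (L2), it can be read starting from any corner. The only bigon in
$\Lambda(\mu,\mu^*)$ gives a pairing $\pi_\mu$, which we use to contract tensors.

A polygon $\beta=a\otimes u^-\in\Lambda(X,\mu^*)$ defines an embedding of crystals
$j_\beta:\cB(\mu)\to\cB(X)$, $u_\mu\mapsto a$. For $\beta'\in\Lambda(Y,\mu,Z)$ we
define the {\em gluing} $\beta\circ\beta'=(1\otimes j_\beta\otimes1)(\beta')$.
This is a bijection
$$\coprod_\mu\Lambda(X,\mu^*)\times\Lambda(Y,\mu,Z)\to\Lambda(Y,X,Z).$$
Its inverse {\em cuts} a polygon along a diagonal.

\begin{lemma}\label{gluing}
The contraction of $\la\beta\ra$ with $\la\beta'\ra$ is bar invariant and
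congruent to $\la\beta\circ\beta'\ra$ modulo $v^{-1}A_\infty$. For $\mu=0$ the two
are equal.
\end{lemma}

\begin{proof}
Write $\la\beta\ra=\pi_\mu(p_\beta\otimes1)$, with $p_\beta:V_X\to V_\mu$. Then
$p_\beta$ is bar invariant, and so is the contraction
$\la\beta'\ra(1\otimes p_\beta\otimes1)$. A decomposition of the crystal basis of
$V_X$ into irreducible ones gives maps $p'_\beta:V_X\to V_\mu$ which reduce to the
projections onto the components $j_\beta\cB(\mu)$. We have
$\pi_\mu(p'_\beta\otimes1)\equiv\la\beta\ra$ for all $\beta$, and hence
$p_\beta\equiv p'_\beta$. This proves the congruence. For $\mu=0$ the contraction
is also integral.
\end{proof}

In particular, gluing does not depend on the corners from which the polygons are
read.

\subsection{Webs}

Let $B\subset\p F$ be a finite set of points labeled by fundamental weights.
The {\em skein module} $\Sk(F,B)$ is spanned over $K$ by graphs with external
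vertices $B$, whose edges are labeled by finite dimensional $U$-modules of type
$1$ and whose vertices are labeled by invariant tensors. It is taken modulo all
relations which hold in disks. Fix $N$. A {\em web} is such a graph with
fundamental edge labels and with vertices $\la\beta\ra$ of valency at most $N$.

\begin{lemma}\label{span}
If $N$ is large enough, then webs span $\Sk(F,B)$ for all $(F,B)$.
\end{lemma}

\begin{proof}
Every $V_\lambda$ is a summand of a product of fundamental modules, so it is
enough to consider the disk. Let $v=1$. By a theorem of Schrijver \cite{Sc}, the
invariants of a compact group in the mixed tensor algebra of a representation
are obtained from finitely many of them by linear combinations, tensor products
and contractions. Apply this to $\bigoplus_iV_{\omega_i}$. A crossing is an
invariant of valency $4$, and our pivotal structure changes signs only. Hence,
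for large $N$, planar webs span all invariants at $v=1$. Webs are regular at
$v=1$, and the spaces of invariants have their classical dimensions. Therefore
webs span over $K$.
\end{proof}

We fix such an $N$. Our main result is

\begin{theorem}\label{main}
For every simple Lie algebra $\g$ there is a finite set $\cS$ of reduction rules
over $K$, taking place in disks and annuli, with the following property.
Let $F$ be any connected oriented surface with $\p F\ne\emptyset$, and let
$B\subset\p F$ be as above. Let $\G(F,B)$ be the closure of the set of webs under
successors. Then\\
(1) $\cS$ is terminal and confluent on $K\G(F,B)$;\\
(2) the evaluation of webs extends to an isomorphism
$$K\G(F,B)/\R(\cS)\to\Sk(F,B).$$
Consequently, the irreducible graphs form a basis of $\Sk(F,B)$.
\end{theorem}

In Sections \ref{s_spin}--\ref{s_rules} every component of a surface has
non-empty boundary.

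\section{Spin networks}\label{s_spin}

A {\em spine} of $(F,B)$ is a graph $\Gamma$ with $\Gamma\cap\p F=B$, which is a
deformation retract of $F$ and has an internal vertex in each component. The arcs
dual to its internal edges cut $F$ into polygons. Any two spines are related by
contractions of edges joining distinct internal vertices, and by their inverses,
\cite{Hat}.

A {\em labeling} $\ell$ of $\Gamma$ assigns dominant weights $\lambda_e$ to the
directed edges and a matching polygon $\beta$ to each internal vertex. Opposite
directions have dual weights, and external edges have the weights of $B$. The
{\em height} of $\ell$ is $|\ell|=\sum_eh(\lambda_e)$. Placing $\la\beta\ra$ at the
vertices gives an element $s_\ell\in\Sk(F,B)$. By semisimplicity, these spin
networks form a basis, cf. \cite{Ki}.

Let $L_\infty$ and $L_0$ be their spans over $A_\infty$ and $A_0$. By Lemma
\ref{gluing}, contracting an edge changes the basis by a matrix with finite
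blocks, which is bar invariant and congruent to the identity at $\infty$.
Hence $L_\infty$, $L_0$, and the set of classes of the $s_\ell$ in
$L_\infty/v^{-1}L_\infty$ do not depend on $\Gamma$. We denote that set by
$\Lambda(F,B)$ and identify it with the set of labelings of any spine. Under
this identification, contracting an edge glues two polygons.

We define an integral form as in lattice gauge theory, \cite{BFK}. Orient the
internal edges and choose a first half-edge at each vertex. Given elements
$a_e\in U_A$ and vectors in the Weyl modules at $B$, apply the functionals
$\la\beta\ra$ to these vectors and to the tensors
$(a_e\otimes1)\pi_{\lambda_e}^{-1}$. This turns $s_\ell$, and so every element of
$\Sk(F,B)$, into a $K$-valued function. The element is {\em integral} if this
function takes values in $A$.

Changing the choices above modifies the arguments by antipodes and pivotal
elements. Contracting $e$ amounts to setting $a_e=1$. Conversely, by invariance,
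$a_e$ can be moved across an end of $e$ to the other half-edges there, using the
antipode and the coproduct of $U_A$. Therefore integrality does not depend on any
choices. It is also preserved by embeddings $(\Sigma,B)\hookrightarrow(F,B)$.
Indeed, if a spine of $\Sigma$ runs along $\Gamma$, then the coproduct distributes
each $a_e$ among the strands passing along $e$.

\begin{proposition}\label{canonical}
For each $\ell\in\Lambda(F,B)$ there is a unique integral element
$\bb_\ell\in L_0\cap(s_\ell+v^{-1}L_\infty)$. It does not depend on the spine, and
for every spine it equals $s_\ell$ plus terms of lower height. The $\bb_\ell$
form an $A$-basis of the integral elements, and they are computable.
\end{proposition}

\begin{proof}
Let $\mathcal O_A$ be the module of matrix coefficients which are $A$-valued on
$U_A$. Take one copy of it for each internal edge, and a dual Weyl module for each
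point of $B$. The integral elements are the invariants in the tensor product of
these modules, under one copy of $U_A$ for each internal vertex. By
\cite[29.3]{Lu}, the filtration of $\mathcal O_A$ by $h(\lambda)$ has as quotients
the duals of sums of products $V_{\lambda,A}\otimes V_{\lambda^*,A}$ of Weyl
modules. By (L1), the quotients of the height filtration are therefore duals of
modules with Weyl filtrations, and their invariants have the $s_\ell$ as an
$A$-basis.

Every extension $0\to A\to E\to V_{\lambda,A}\to0$ splits, since a lift of the
highest weight vector generates a Weyl module. Hence invariants lift from the
quotients. We obtain an $A$-basis $m_\ell=s_\ell+(\text{lower terms})$ of the
integral elements.

Let $A'$ be obtained from $A$ by inverting all polynomials whose two extreme
coefficients are $\pm1$. On each weight space, $\pi_\lambda$ is the contravariant
form times a unit of $A$. The canonical basis is almost orthonormal,
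\cite[19.3]{Lu}, and its Gram matrix is bar invariant up to a power of $v$.
So $\det\pi_\lambda$ is a unit of $A'$. It follows that the transition matrices
between the $s_\ell$ and the $m_\ell$ have entries in $A'$.

Each $f\in A'$ has integer Laurent expansions at $0$ and at $\infty$. Thus there
is $f'\in A$ with $f-f'\in A_0\cap v^{-1}A_\infty$. Subtracting suitable multiples
$f'm_{\ell'}$ from $m_\ell$, in order of decreasing height, produces $\bb_\ell$.
The top coefficients of a difference of two solutions lie in
$A\cap A_0\cap v^{-1}A_\infty=0$. Finally, integrality of a given element can be
tested on finitely many arguments, so $\bb_\ell$ can be found by search.
\end{proof}

\section{Walls}\label{s_walls}

Let $x,y$ be corners of a polygon. Denote by $d(x,y)$ the weight of the diagonal
$xy$ obtained by cutting along it. If the polygon is read from $x$, then
$d(x,y)$ is the weight of the initial segment ending at $y$. It does not change
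when other polygons are glued on. Put $D(x,y)=h(d(x,y))=D(y,x)$.

\begin{lemma}\label{fourpoint}
For corners $x,y,z,w$ in cyclic order,
$$D(x,z)+D(y,w)\ge D(y,z)+D(x,w).$$
\end{lemma}

\begin{proof}
After cutting, we may assume that the polygon is a quadrilateral
$u\otimes a\otimes b\otimes u^-$, read from $x$, with $a\in\cB(\lambda)$ and
$\lambda=d(y,z)$. (Coinciding corners give sides of weight $0$.) Then
$d(x,w)=d(x,z)+\wt b$. Raising operators take $a\otimes b$ to a highest element
$u_\lambda\otimes b'$, and $d(y,w)=\lambda+\wt b'$. So the two sides of the
inequality differ by $h(\wt b'-\wt b)\ge0$.
\end{proof}

Fix $\ell\in\Lambda(F,B)$ and a spine $\Gamma$ without $1$-valent internal
vertices. Lift them to the universal cover. A {\em gap} is a component of
$\p\tilde F\setminus\tilde B$ or, equivalently, of
$\tilde F\setminus\tilde\Gamma$. The polygons of a finite subtree of
$\tilde\Gamma$ glue to one polygon, whose corners are gaps. This defines $D(x,y)$
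for all gaps $x,y$, independently of the spine. A {\em line} is a maximal
unoriented reduced path in $\tilde\Gamma$. It is determined by its two ends,
which may be points of $\tilde B$.

\begin{proposition}\label{walls}
There is a unique family of lines with multiplicities, the {\em walls} of $\ell$,
such that any two gaps $x,y$ are separated by exactly $2D(x,y)$ walls.
The walls are the lifts of finitely many closed curves and arcs with ends in
$B$. They are computable and independent of the spine.
\end{proposition}

\begin{proof}
Let $p$ be a finite reduced path. Let $x,y$ be the gaps to the left and right of
its first edge, and let $x',y'$ be those of its last edge. Put
\begin{equation}\label{np}
n(p)=D(x,y')+D(y,x')-D(x,x')-D(y,y').
\end{equation}
By inclusion and exclusion, $n(p)$ has to be the number of walls containing $p$.
This proves uniqueness, and hence independence of the spine.

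By Lemma \ref{fourpoint}, $n(p)$ is a non-negative integer. If $p$ ends at an
internal vertex, then the sum of $n$ over its extensions by one edge at that end
telescopes to $n(p)$. Give each line the multiplicity $\min n(p)$, taken over its
finite subpaths. Then each $p$ lies in exactly $n(p)$ walls.

Given $x,y$, take a subtree having them as corners. Sum $n(p)$ over all paths
which cross it from a side between $x$ and $y$ to a side between $y$ and $x$.
This sum counts the separating walls, and it telescopes to $2D(x,y)$.

The family of walls is invariant under deck transformations, and each edge $e$
lies in $2h(\lambda_e)$ walls. Hence there are finitely many orbits, and each wall
is finite or periodic, with length or period at most $2|\ell|$. So finitely many
numbers $n(p)$, of a known range, determine the walls.
\end{proof}

If $\ell$ has no walls, then all its weights vanish.

Give the interior of $F$ a complete hyperbolic metric with ideal boundary $\p F$,
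and represent the walls by geodesics. The {\em support} of $\ell$ is the
subsurface which they fill. It is a regular neighborhood of their union, together
with all complementary disks lying in the interior of $F$. As usual, its isotopy
class depends on the homotopy classes of the curves only. For connected $F$, we
call $\ell$ {\em prime} if it has walls and they fill $F$. This means that each
complementary region is an interior disk or a collar of one component of
$\p F\setminus B$. For example, the primes of an annulus with $B=\emptyset$ are
its cores labeled by non-zero weights.

\section{Prime decomposition}\label{s_prime}

\subsection{Fusion}

Consider several disjoint polygons in a disk, with their sides on its boundary.
By Lemma \ref{gluing} for $\mu=0$, their union is again a polygon. Read from any
corner, it is a shuffle of their words. In particular, $d(x,y)$ is the sum of the
contributions of the individual polygons.

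Suppose that the sides are grouped into consecutive blocks, and that each polygon
has at most one side in each block. Read the union from the start of a block
$(\lambda^1,\dots,\lambda^m)$. Each letter of the block is the first letter of its
polygon, and so it is highest. Hence the block lies in the Cartan component
$$\cB(\lambda^1+\dots+\lambda^m)\subset
\cB(\lambda^1)\otimes\dots\otimes\cB(\lambda^m).$$
Regarding each block as a single side, we obtain a polygon $\beta$, the
{\em fusion} of the given ones. Its functional $\la\beta\ra$ is the restriction of
the product of their functionals along the Cartan embeddings
$V_{\sum\lambda^k}\to\bigotimes V_{\lambda^k}$. This holds because these embeddings
are integral, bar invariant and compatible with crystal bases.

Fusion is clearly associative. It also commutes with gluing along a block.
Indeed, gluing the $m$ pairs of sides one at a time substitutes the tensor product
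of $m$ embeddings $j$, with some invariant words inserted. The restriction of this
map to the Cartan component is the embedding defined by the fused polygon.

Call a subsurface $\Sigma\subset F$ {\em admissible} if its components are
$\pi_1$-injective, $\Sigma\cap\p F$ is a small neighborhood of $B$, and no
component is a disk with fewer than two points of $B$. Put its frontier in
minimal position with respect to the arcs dual to $\Gamma$. This position is
unique up to isotopy preserving the arcs. Now $\Sigma$ meets each polygon in
disks, and each disk meets each side at most once, since there are no bigons.
These disks are the vertices of a spine of $\Sigma$. Fusion in every polygon
defines a height preserving map
$$\imath:\Lambda(\Sigma,B)\to\Lambda(F,B).$$
It does not depend on $\Gamma$, because fusion commutes with gluing.

\begin{lemma}\label{iota}
Let $\ell\in\Lambda(\Sigma,B)$.\\
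(1) The walls of $\imath\ell$ are the images of the walls of $\ell$.\\
(2) The image of $\bb_\ell$ in $\Sk(F,B)$ is $s_{\imath\ell}$ plus terms of lower
height.
\end{lemma}

\begin{proof}
(1) Over a finite subtree of $\tilde\Gamma$, the polygon of $\imath\ell$ is the
fusion of the polygons of the lifts of components of $\Sigma$. So $D$ is the sum of
their contributions, and the claim follows from the uniqueness in Proposition
\ref{walls}.

(2) Decompose the tensor product of the parallel strands of $s_\ell$ along each
edge of $\Gamma$. Since $\pi_{\sum\lambda^k}$ is the fusion of the
$\pi_{\lambda^k}$, the Cartan summands contribute exactly $s_{\imath\ell}$. The
other summands have lower height, and so do the terms of $\bb_\ell-s_\ell$.
\end{proof}

\subsection{Splitting along curves}

To {\em add a strand} of weight $\kappa$ at a corner of a triangle means to fuse
the triangle with a bigon $(\kappa,\kappa^*)$ running around that corner.

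\begin{lemma}\label{capacity}
(1) Each corner $x$ of a triangle has a dominant weight $\kappa_x$, its
{\em capacity}, with the following property. The triangle arises from another one
by adding strands of prescribed weights at the three corners iff each of these
weights is $\preceq$ the capacity of its corner. The other triangle is then
unique.\\
(2) Suppose that equality holds in Lemma \ref{fourpoint} for a quadrilateral
$xyzw$. Then it is a fusion of two triangles, one carrying the whole side $xy$ and
the other the whole side $zw$, which share the sides $yz$ and $wx$.
\end{lemma}

\begin{proof}
(1) Read from $x$, the triangle is $u_\lambda\otimes b\otimes u^-$, subject only to
$\ve(b)\preceq\lambda$. Adding a strand at $x$ replaces $\lambda$ by
$\kappa+\lambda$ and keeps $b$. So the strands which can be removed at $x$ are
those with $\kappa\preceq\kappa_x:=\lambda-\ve(b)$, and the result is unique.

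Adding a strand at the corner following the second side replaces $b$ by
$b\otimes u_\kappa$. By (\ref{eps}), this does not change $\kappa_x$. Thus, among
any two corners, additions at one of them preserve the capacity of the other.
Additions at different corners are injective and commute, so the same holds with
the two corners exchanged.

(2) Use the notation of Lemma \ref{fourpoint}, and put $\kappa=\ve(b)$. We have
$b'=b$. So $\kappa\preceq\lambda$, and $a\otimes b$ is reached from
$u_\lambda\otimes b$ by operators $f_i$ which all act on the first factor.
Write $u_\lambda=u_{\lambda-\kappa}\otimes u_\kappa$. Suppose that at some step the
first factor is $a'\otimes u_\kappa$ and that $f_i$ is applied next. Then
$$\varphi_i(a')+\ve_i(b)=\varphi_i(a'\otimes u_\kappa)>\ve_i(b),$$
so $f_i$ acts on $a'$. By induction, $a$ has the form $a'\otimes u_\kappa$.

Cut along $xz$, and let $\mu=d(x,z)$. We have just shown that the triangle
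$u\otimes a\otimes u^-$ has a strand of weight $\kappa$ at $z$. The other triangle,
$u_\mu\otimes b\otimes u^-$, has a strand of weight $\mu-\kappa$ at $x$. Both
divide the diagonal as $(\mu-\kappa,\kappa)$. Gluing them back proves the claim.
\end{proof}

Let $\Gamma$ be trivalent, and let $\gamma$ be an oriented non-contractible simple
closed curve. A lift of $\gamma$ crosses a strip of triangles and turns around one
corner of each. Let $\lambda_j$, $j\in\Z$, be the weights of the sides which it
crosses. All weights, including capacities, are now read in the direction of
$\gamma$. A {\em division} of $\gamma$ is a sequence $0\preceq z_j\preceq\lambda_j$,
giving the left side the share $z_j$ and the right side the share
$\lambda_j-z_j$. We require that in each triangle the share on the side of the
corner be the same on both crossed sides, and that it be $\preceq$ the capacity of
that corner.

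\begin{lemma}\label{division}
(1) If no wall of $\ell$ crosses $\gamma$, then divisions exist. They are
periodic, and there is a least one $z^-$ and a greatest one $z^+$.\\
(2) Let $\gamma_1,\dots,\gamma_k$ be disjoint, pairwise non-parallel curves of this
kind. Cut $F$ along $m_i$ parallel copies of each $\gamma_i$. Then the labelings
$\ell'$ of the cut surface with $\imath\ell'=\ell$ correspond to the choices of
divisions $z^1\preceq\dots\preceq z^{m_i}$ of each $\gamma_i$.
\end{lemma}

\begin{proof}
(1) Glue finitely many consecutive triangles of the strip. Cut off all left sides
by one diagonal and all right sides by another. No wall joins these two diagonals,
so Lemma \ref{capacity}(2) applies to the remaining quadrilateral. Hence the
finite strip is a fusion of a left polygon and a right polygon. Since fusion
commutes with gluing, cutting it back into the original triangles gives a division
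of the finite strip. A division is determined by $z_0$, which has finitely many
possible values. So the whole strip has a division.

Any two divisions differ by a constant sequence. Translation by $\gamma$ therefore
adds a constant to all of them, and this constant is $0$ by finiteness. The
conditions on a division concern each fundamental coordinate separately, so $z^-$
and $z^+$ exist.

(2) Each $\ell'$ clearly gives such divisions. Conversely, choose divisions and
transport them to all lifts. Suppose that two lifts with different axes cross the
same side. Orient them alike, and let $z,z'$ be the divisions of the left one and
of the right one. The difference $z'-z$ is constant while the lifts run together.
Eventually they cross a common side, of weight $\lambda$, and then turn around its
two different ends $x,y$. There Lemma \ref{capacity}(1) gives
$$z\preceq\kappa_x\preceq\lambda-\kappa_y\preceq z'.$$
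Thus the divisions of each side are ordered in the same way as the curves
crossing it. By Lemma \ref{capacity}(1), the corresponding nested strands can be
removed from every triangle, in a unique way. This defines $\ell'$.
\end{proof}

\begin{lemma}\label{peripheral}
Let $\gamma$ be parallel to a boundary circle disjoint from $B$. If every division
of $\gamma$ gives the boundary side the share $0$, then no wall is parallel to
$\gamma$.
\end{lemma}

\begin{proof}
The strip is a fan around one gap $x$. Read from $x$, its first $n$ triangles glue
to $u_{\lambda_0}\otimes w\otimes u^-$, where $w=b_1\otimes\dots\otimes b_n$ and
$\lambda_j=\lambda_{j-1}+\wt b_j$. The capacities at $x$ are
$\lambda_{j-1}-\ve(b_j)$. By assumption, each of their coordinates vanishes at
least once in every period. Let $n$ be large.

Suppose that $w'$ lies in the component of $w$, agrees with $w$ after the first
$k$ periods, and has weight $\lambda_n+\xi$. This holds for $w'=w$, $k=0$ and
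$\xi=-\lambda_0$. Suppose that $m=-\la\xi,\alpha_i^\vee\ra>0$. The terms of
(\ref{eps}) for $w'$ beyond the first $k$ periods have maximum $m$, and this value
is attained in period $k+1$. Hence $e_i^mw'$ is defined and agrees with $w$ after
$k+1$ periods. Its weight is $\lambda_n+s_i\xi$.

After a bounded number of such steps, $\xi$ becomes the dominant weight
$\lambda_0^*$. So the highest weight $\nu$ of the component of $w$ satisfies
$h(\nu)\ge h(\lambda_n)+h(\lambda_0)$. By (\ref{np}), the number of walls running
through all $n$ triangles is $h(\lambda_0)+h(\lambda_n)-h(\nu)\le0$.
\end{proof}

\subsection{The basis}

A {\em system} $\sigma$ in $(F,B)$ is an isotopy class of admissible subsurfaces
with a prime on each component. We require that no two components be parallel
annuli disjoint from $B$. Let $\bb_\sigma\in\Sk(F,B)$ be the disjoint union of the
elements $\bb_\ell$ of its primes.

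\begin{theorem}\label{prime_basis}
The elements $\bb_\sigma$ form an $A$-basis of the integral elements of
$\Sk(F,B)$, and hence a basis of $\Sk(F,B)$.
\end{theorem}

\begin{proof}
These elements are integral. By Proposition \ref{canonical} and Lemma
\ref{iota}(2), it is enough to show that each $\ell\in\Lambda(F,B)$ equals
$\imath\sigma$ for exactly one system $\sigma$. By Lemma \ref{iota}(1), the
subsurface of $\sigma$ has to be the support $\Sigma$ of $\ell$.

Consider the arcs in the frontier of $\Sigma$ which are not parallel to a
component of $\p F\setminus B$, one from each parallel class. Choose a spine with
edges dual to them. No wall crosses these arcs, so these edges have weight $0$ and
can be deleted. This reduces the claim to the components of $F$ cut along the
arcs. We may thus assume that $\Sigma$ is bounded by closed curves, up to collars
of $\p F\setminus B$. Let $\gamma_1,\dots,\gamma_k$ represent their distinct
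isotopy classes. We may also assume that $F$ has a trivalent spine. Otherwise it is
a disk with $|B|\le2$ or an annulus with $B=\emptyset$, and the claim is obvious.

Apply Lemma \ref{division} to two copies of each $\gamma_i$, with the divisions
$z^-\preceq z^+$. We obtain labelings of thin annuli around the $\gamma_i$, and
labelings $\ell_Y$ of the remaining pieces $Y$. Since $z^\pm$ are extremal, no
circle of non-zero weight splits off $\ell_Y$ along any $\gamma_i$. By Lemma
\ref{peripheral}, which is trivial for an annulus, no wall of $\ell_Y$ is parallel
to a $\gamma_i$. By Lemma \ref{iota}(1), the walls of all pieces together are the
walls of $\ell$. It follows that $\ell_Y$ is prime if $Y$ is isotopic to a
component of $\Sigma$ other than an annulus disjoint from $B$, and that $\ell_Y$
has no walls otherwise. Likewise, the annulus around $\gamma_i$ has non-zero weight
iff $\gamma_i$ is a wall. Discarding the pieces without walls, we get a system
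with $\imath\sigma=\ell$.

Conversely, extend any such system by zero weights to all pieces. It gives
divisions $z\preceq z'$ of each $\gamma_i$. If $z\ne z^-$, then cutting along a
third copy with the division $z^-$ splits a circle off the adjacent piece $Y$. So
$\ell_Y$ has a wall parallel to $\gamma_i$. This is impossible, since $\ell_Y$ is
zero or a prime other than the core of an annulus. Hence $z=z^-$ and, similarly,
$z'=z^+$. By Lemma \ref{division}(2), $\sigma$ is unique.
\end{proof}

\section{Reduction rules}\label{s_rules}

\subsection{Codes of primes}

Two primes $(\Sigma,B,\ell)$ are isomorphic if a diffeomorphism carries one to the
other. In the next lemma, isotopies are required to fix $B$ only.

\begin{lemma}\label{finite}
There are finitely many isotopy classes of isomorphisms between two primes, and
they can be listed by an algorithm.
\end{lemma}

\begin{proof}
Draw the walls as geodesics, in a hyperbolic structure defined over $\Q$.
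A geodesic arc between gaps $x,y$ crosses them $2D(x,y)$ times. The walls cut
$\Sigma$ into disks and collars. Hence there are finitely many simple arcs with
bounded $D$, up to isotopy, and they can be listed. The same then holds for
trivalent spines on which $\ell$ has a given height. An isomorphism sends a fixed
trivalent spine to one of these, and it is determined by the induced map of spines.
The surfaces without a trivalent spine are obvious cases.
\end{proof}

A prime in a disk with two points of $B$ is a {\em strand}. We draw it as a web
edge. We now assign graphs to the other primes.

Enumerate combinatorial descriptions of primes, and let $(\Sigma,B,\ell)$, with
number $k$, be the first one in its isomorphism class. Its group of automorphisms
is finite, so by \cite{Ke} it is realized by a finite group of diffeomorphisms.
(Attach outer collars to $\Sigma$ and regard the points of $B$ as punctures. The
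annulus is obvious.) Take an invariant triangulation of a smaller copy of $\Sigma$
and join it to $B$ by {\em legs}. This shows that there is a connected graph
$\Theta\subset\Sigma$ with external vertices $B$, which cuts $\Sigma$ into disks and
collars and is preserved up to isotopy by all automorphisms. Choose the first such
graph found by a search.

The diffeomorphisms preserving $\ell$ and $\Theta$ act on the half-edges of
$\Theta$. Number the orbits. On each half-edge in the $i$-th orbit write the pair
$(k,i)$, as two rows of short pendant edges. Replace each internal vertex of
$\Theta$ by a small cycle. All valencies are now at most $3$. The edges ending at
$B$ keep their web labels and the name of legs. All other edges get one new label,
{\em auxiliary}. The internal vertices get marks which record their role in this
construction, and we call them {\em sleeping}. Finally, along each boundary circle
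disjoint from $B$ draw an oriented circle with a new label, called a {\em probe}.
Its orientation distinguishes its {\em inner} side, facing $\Theta$, from its
{\em outer} side. If $\Sigma$ is an annulus and $B=\emptyset$, then the two probes
get a separate label, {\em annular}.

The result is the {\em code} of the prime. We transport it to isomorphic primes.
By the choice of $\Theta$, it is well defined up to isotopy, and by Lemma
\ref{finite} it is computable. Conversely, the prime can be computed from the code,
given as an abstract ribbon graph. Indeed, the code shows $k$. Moreover, an
automorphism of the ribbon graph $\Theta$ preserving the pairs $(k,i)$ agrees on one
half-edge, and so everywhere, with a diffeomorphism preserving $\ell$.

A {\em patch} is a code placed in $F$ by any embedding of $\Sigma$ into the
interior of $F$. A {\em patchwork} consists of disjoint patches and a web in their
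complement which continues their legs. Replacing each patch by its $\bb_\ell$ gives
the {\em value} of the patchwork in $\Sk(F,B)$. A system $\sigma$ is drawn as a
patchwork of value $\bb_\sigma$.

Let $\delta=\prod_i\det\pi_{\omega_i}$ and $R=A[\delta^{-1}]$. Joining two legs
uses a tensor $\pi_{\omega_i}^{-1}$, and embeddings preserve integrality. Hence, by
Theorem \ref{prime_basis}, the value of any patchwork is an $R$-linear combination
of the $\bb_\sigma$. This {\em expansion} is computable, because systems can be
enumerated and skein elements can be compared in a basis of spin networks.

\subsection{Machines}

A {\em machine} is an oriented cycle with a new edge label, which bounds an empty
disk on its left. Its vertices, the {\em cells}, carry marks from a finite alphabet.
One cell is the {\em head}, and its mark includes a state. Some other cells, the
{\em ports}, have one more edge, which leaves to the outside.

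A step of a Turing machine with a circular tape, including the insertion or deletion
of a cell, is a reduction rule in a disk. So finitely many rules make a machine carry
out any given algorithm. We also allow the following instructions. Each is a finite
family of rules whose left sides contain the head, and each changes the state.
\begin{itemize}
\item[(I1)] Delete, double or relabel an edge joining the port next to the head to
another port.
\item[(I2)] Create two adjacent ports joined by a short edge; or join the edges of
two adjacent ports to each other and detach them; or detach the edges of at most
three consecutive ports and attach them to a new sleeping vertex.
\item[(I3)] Erase a probe whose inner side is visible from the outer side of the
head.
\item[(I4)] Multiply the graph by $0,-1,v^{\pm1}$ or $\delta^{-1}$; or replace it by
the sum of two graphs differing in the state only.
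\item[(I5)] Erase a blank machine of a fixed length without ports.
\end{itemize}
Here {\em visible} means joined by an arc in the complement of the graph. Such arcs
are included in the surface in which the rule takes place.

The tape of a machine will describe a part of the graph which it has replaced,
together with the half-edges which its ports stand for. To {\em wake} a sleeping
vertex means to replace it by a small machine describing that vertex, with one port
for each of its edges. The head of this machine is in a state called {\em idle}, and
its ports with auxiliary edges are marked {\em open}.

\subsection{The rules}

The set $\cS$ consists of the following rules and of the program described after
them.
\begin{itemize}
\item[($S_1$)] A web vertex is replaced by its expansion in a disk. A web circle is
replaced by its expansion in an annulus.
\item[($S_2$)] A web edge joining two sleeping vertices becomes auxiliary, and both
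vertices are woken.
\item[($S_3$)] Suppose that a probe bounds an empty disk on its outer side, and that
a sleeping vertex is visible from its inner side. The probe is erased and the vertex
is woken.
\item[($S_4$)] Suppose that the outer sides of two annular probes bound an empty
annulus, and that a sleeping vertex is visible from the inner side of each. The
probes are erased. The two vertices are joined by an auxiliary edge across the
annulus and woken.
\item[($S_5$)] A sleeping vertex joined to an open port is woken.
\item[($S_6$)] Suppose that an edge joins two open ports which are visible, from the
inside, from two distinct idle heads. The edge is replaced by a band, which merges
the two machines. One of the two heads becomes an ordinary cell.
\item[($S_7$)] Suppose that an edge joins two open ports which are both visible, from
the inside, from one idle head. The two ports cease to be open.
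\end{itemize}
In $S_2$--$S_4$ the new tapes record which rule was used, at which edge or corner,
and the former label of the edge. In $S_6,S_7$ the affected cells are flagged.
The machine then updates its description, and it becomes idle again if it still has
an open port. Rule $S_6$ takes place in a disk and $S_7$ in an annulus. This is how
a machine tells its own ports from those of other machines.

A machine with no open port left runs the following program.
\begin{itemize}
\item[(a)] Its tape describes a connected surface $\Sigma\subset F$, made of patches
and of the bands, disks and annuli selected by $S_2,S_3,S_4$. Using (I3), it erases
the remaining probes of these patches.
\item[(b)] It computes the expansion $\sum r_\sigma\bb_\sigma$ of the patchwork in
$\Sigma$. The boundary points of $\Sigma$ are given by its ports with web edges.
\item[(c)] Using (I4), it turns into $\sum r_\sigma M_\sigma$, where $M_\sigma$ is a
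machine instructed to draw $\sigma$.
\item[(d)] The machine $M_\sigma$ draws the patchwork of $\sigma$ and erases itself.
\end{itemize}
Step (d) is done as follows. The disk of the machine, with bands along the edges
joining two of its ports, is isotopic in $\Sigma$ to the complement of some disks
and collars. So the graph of $\sigma$ can be isotoped into it, with all vertices in
the disk and only parallel edges in the bands. The machine creates these parallel
edges by (I1). What remains is a planar graph in its disk. It draws that graph from
the outside inwards by (I2), and it finishes with (I5).

\subsection{Proof of Theorem \ref{main}}

{\em The graphs in $\G(F,B)$.}
A machine in step (d) never waits. It works in an arbitrarily thin neighborhood of
its disk and of the edges joining two of its ports, and it keeps the labels of its
other edges. No rule other than its own instructions involves its cells. Moreover,
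every edge on the left side of a rule is a circle or ends at an internal vertex of
that left side. Hence any other reduction of the graph still applies, with the same
effect, once the drawing is finished. In describing $\G(F,B)$ we may therefore regard
each drawing as finished as soon as it begins.

By induction on the number of reductions, every graph in $\G(F,B)$ arises from an
{\em underlying patchwork} in the following way. Rules $S_2$--$S_4$ have selected
some edges, disks and annuli, which group patches into connected {\em clusters}. In
each cluster, disjoint subtrees have been replaced by machines whose tapes record
them. Here we use that the inner side of a probe faces a collar of its own patch.
So only that patch is visible from there, and no other probe is.

A machine without open ports has absorbed all vertices of its cluster. No rule can
enlarge that cluster, since $S_2$--$S_4$ require sleeping vertices. Therefore steps
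(a)--(d) replace the cluster by its expansion, whatever happens elsewhere.
Define $val$ of a graph as the value of its underlying patchwork, with a machine in
step (c) standing for the linear combination which it has still to produce. This is
determined by the graph and is preserved by all reductions.

{\em Termination.}
Assign to a patchwork the following five numbers, ordered lexicographically:
\begin{itemize}
\item the number of web vertices;
\item the number of legs of patches;
\item the number of web circles;
\item the sum of $\max(0,-\chi)$ over the patches;
\item the number of patches which are annuli.
\end{itemize}
The underlying patchwork changes only under $S_1$, and when a machine enters step
(d). Rule $S_1$ lowers the first number, or it lowers the third one and keeps the
first two.

Step (d) creates no web vertices and does not increase the number of legs. It lowers
that number if $S_2$ was used in the cluster, or if $\sigma$ contains a strand.
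Suppose that neither is the case. Then no web circle is created. The cluster is one
patch with at least one disk attached, or a chain of at least two annuli without
legs, possibly capped by a disk. It is not closed, since $\p F\ne\emptyset$.
The sum of $\max(0,-\chi)$ over disjoint $\pi_1$-injective subsurfaces of $\Sigma$ is
at most $\max(0,-\chi(\Sigma))$. So the fourth number drops if the patch had
$\chi<0$. Otherwise all patches in the cluster are annuli. Then either $\Sigma$ is a
disk and $\sigma$ has no annuli, or at least two annuli are replaced by at most one.
In both cases the fifth number drops and the first four do not increase.

Thus the underlying patchwork changes finitely many times along any sequence of
successors. Between two changes there are finitely many reductions. Indeed, each of
$S_2$--$S_5$ uses up a sleeping vertex, each of $S_6,S_7$ uses up two open ports, and
every computation halts.

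{\em Irreducible graphs.}
An irreducible graph has no machine in step (d). So all drawings are finished, and
any other machine which is not idle could proceed. An idle machine has an open port.
The edge at that port leads to a sleeping vertex or to another open port, so one of
$S_5$--$S_7$ would apply. Hence there are no machines, and the graph is a patchwork.
By $S_1$ and $S_2$, it has no web vertices or circles, and each leg runs to $\p F$.

Suppose that some patch is not $\pi_1$-injective. Then one of its boundary circles
bounds a disk on the outside. That circle meets no legs, so it is a probe. Take an
innermost such disk. A patch inside it would have no legs, so it would not be a
disk, and it would provide a smaller such disk. Hence the disk is empty and $S_3$
applies, a contradiction. Next, suppose that two annuli without legs are parallel.
All patches between them are annuli of the same kind, so $S_4$ applies to an adjacent
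pair.

Therefore every irreducible graph is the drawing of a system. By Theorem
\ref{prime_basis}, the values of distinct irreducible graphs are linearly
independent. They span $\Sk(F,B)$, since webs do, by Lemma \ref{span}. Now Lemma
\ref{criterion} completes the proof. \qed

\section{Webs in the torus}

In this section we allow any finite set of finite dimensional $U$-modules as edge
labels, and any set of invariant tensors as vertices. Let $\mathcal W$ be the set of
all graphs of this kind in the closed torus $T$. The field $K$ may be replaced by an
extension.

\begin{theorem}\label{torus}
Let $\g$ have rank $r\ge2$. There is no finite set of reduction rules whose
irreducible graphs in $\mathcal W$ form a basis of $\Sk(T)$. Consequently, no finite,
terminal and confluent set of rules on $\mathcal W$ presents $\Sk(T)$.
\end{theorem}

\begin{proof}
The second claim follows from the first one by \cite[Theorem 2.3]{SW}. Suppose that
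rules as in the first claim exist. Fix an oriented non-contractible simple closed
curve $\gamma\subset T$.

The skein module of an annulus around $\gamma$ is the representation ring
$P=K[x_1,\dots,x_r]$. It injects into $\Sk(T)$. Indeed, after adjoining a root of $v$
we may use the braiding, and a left inverse is given by including $T$ as the boundary
of a solid torus with longitude $\gamma$.

The Dehn twist along $\gamma$ fixes $P$ and permutes the irreducible graphs. So each
graph in the expansion of an element of $P$ has a finite orbit. A power of the twist
then fixes the homology class of each of its cycles, and these classes are multiples
of $[\gamma]$. Hence the graph can be isotoped off $\gamma$. We conclude that $P$ is
spanned by the irreducible graphs disjoint from $\gamma$.

Consider the components of such a graph which do not lie in disks. (If there are
none, its value is a scalar.) Cut $T$ just to the right of each of them, along the
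boundary of a thin regular neighborhood. We obtain graphs in annuli, which we call
{\em letters}. The graph determines, and is determined by, a cyclic word in letters.
Its value is the product of their values in $P$.

Let $k$ bound the number of edges and circles on the left sides $(M,T_0)$ of the
rules. Call a word {\em wide} if every generic arc across its annulus meets the graph
more than $2k+1$ times. There are finitely many edge labels, so the values of the
other words span a finite dimensional space.

Suppose that $(M,T_0)$ occurs in a cyclic concatenation of wide words. If the cuts
between these words are close enough to the graph, then they meet $M$ in components
of the frontier of a regular neighborhood of $T_0$. Any two points in one piece of
the cut surface $M$ are joined within it by a path crossing $T_0$ at most $k$ times.
So no piece reaches across a wide word. Since $M$ is connected, it meets at most one
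cut.

An occurrence meeting a cut has one of finitely many {\em shapes}. A shape consists
of the rule, the frontier components lying on the cut, their cyclic order, and the
side on which each piece of $M$ lies. For a wide word $u$, let $E_+(u)$ be the set of
shapes whose left part occurs at the right end of $u$. Let $E_-(u)$ be the set of
shapes whose right part occurs at the left end of $u$. An occurrence across the cut
in $uu'$ exists iff $E_+(u)\cap E_-(u')\ne\emptyset$. The same holds for the cut in
the closure of $u$ alone, with $u'=u$, because parts at opposite ends of a wide word
are disjoint.

Now let $u,u'$ be wide words with irreducible closures and with the same pair
$(E_+,E_-)$. Then every cyclic word in $u$ and $u'$ is irreducible. The cyclic words
$uu'u'u$ and $uu'uu'$ have the same value, so they coincide. The second one is
invariant under rotation by half of its length. Hence so is the first one, which
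means that $uu'=u'u$. Commuting words are powers of the same primitive word.

There are finitely many pairs $(E_+,E_-)$. We conclude that $P$ is the sum of a
finite dimensional space and finitely many subalgebras $K[y_1],\dots,K[y_m]$.
Modulo the ideal $(x_1,\dots,x_r)^n$, each $K[y_j]$ has dimension at most $n$, while
$P$ has dimension at least $n(n+1)/2$. This is a contradiction for large $n$.
\end{proof}

For $\mathfrak{sl}_2$, the Kauffman bracket rules work in every surface,
\cite[Section 4]{SW}. On the other hand, Theorem \ref{torus} shows that Corollary 5.1
and Theorems 6.2 and 7.2 of \cite{SW} fail for the closed torus. For $A_2$ this can be
seen directly. The rule of \cite{SW} which exchanges two oppositely oriented parallel
circles sends a pair of such circles in $T$ to an isotopic graph, and so it is not
terminal.

The proof above uses that $\mathcal W$ is closed under cutting and pasting. The sets
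$\G(F,B)$ need not be, and we leave the following open.

\begin{question}
Does Theorem \ref{main} extend to closed surfaces?
\end{question}

\section{Application to knots}

Let $\ld$ be the set of link diagrams in $D^2$, and let $RI,RII,RIII$ be the
Reidemeister moves. The next theorem answers \cite[Question 9.1]{SW} positively for
$F=D^2$, contrary to the conjecture stated there.

\begin{theorem}\label{links}
There is a set $\G\supset\ld$ of graphs in $D^2$, and a finite set $\cS$ of terminal
and confluent reduction rules on $\G$, such that the inclusion induces an isomorphism
$$\Z\ld/\R(RI,RII,RIII)\to\Z\G/\R(\cS).$$
\end{theorem}

\begin{proof}
We modify Section \ref{s_rules}. A patch is now a connected subsurface carrying a
non-empty tangle diagram. Its code is built from any graph $\Theta$ cutting it into
disks and collars. The half-edges are numbered individually, and $k$ describes the
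surface together with $\Theta$ and the diagram. For a disk without legs we always use
one fixed code for each link type, namely that of its first diagram in an enumeration.
This is computable, because equivalence of links is decidable; see \cite{CL}.

Rule $S_1$ now turns a crossing into a disk patch and a circle into an annulus patch.
Rule $S_4$ now applies to any two distinct probes whose outer sides are visible from
each other, and it joins their patches by a band. A machine replaces its cluster by a
single patch on the same surface, carrying the union of the diagrams. The other rules
are unchanged. Let $\G$ be the closure of $\ld$ under successors, and let $val$ be the
link type of the underlying patchwork.

Each change of the underlying patchwork lowers, lexicographically, the numbers of
crossings outside patches, of legs, of circles of the diagram outside patches, and of
probes. As before, there is no infinite sequence of successors, and an irreducible
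graph consists of patches without legs. Suppose that one of them is not a disk. Then
one of its probes bounds a disk on its outer side. If that disk is empty then $S_3$
applies, and otherwise $S_4$ does. So all patches are disks and, by $S_4$, there is at
most one. Thus there is exactly one irreducible graph for each link type, and Lemma
\ref{criterion} applies.
\end{proof}

\end{document}
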